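\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The highest critical temperature of planar Ising lattices]{The highest critical temperature of planar Ising lattices: the constant term and the role of short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(\D)$ be the supremum of the Ising critical temperatures of all simple biperiodic planar graphs of maximum degree at most $\D$. We prove that $T(\D)=\sqrt{\ee\D}+1+o(1)$. We also prove that, among graphs of girth at least $g$, the supremum is asymptotic to $\sqrt\D$ for every $g\ge5$. The upper bounds come from a norm estimate for the Kac-Ward operator. For the first result, it is combined with an inductive removal of the pairs of vertices that have many common neighbours.
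\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Ising model on a finite graph $G$ at inverse temperature $\beta$ gives to $\sigma\in\{\pm1\}^{V(G)}$ a probability proportional to
\[
\exp\Big(\beta\sum_{xy\in E(G)}\sigma_x\sigma_y\Big).
\]
By a {\em lattice}, we mean a simple, locally finite graph embedded in the plane, invariant under two independent translations, whose faces are bounded topological discs. On a lattice $G$, the model has a critical point $\beta_c(G)\in(0,\infty)$, above which it is magnetized. How large can $T_c(G)=1/\beta_c(G)$ be if no vertex has more than $\D$ neighbours? We write $T(\D)$ for the supremum, and $T_g(\D)$ for the supremum over lattices with no cycle shorter than $g$.

Joseph and Boettcher~\cite{JB} proved that $\tanh\beta_c\ge\tan(\pi/2\D)$; see also the earlier work of Lis~\cite{Lis}. The hexagonal, square and triangular lattices attain this bound, but it is far from the truth for large $\D$. Indeed, $T_c$ is at most the spectral radius of the adjacency matrix, which is $O(\sqrt\D)$ for planar graphs by Hayes~\cite{Hay}, and at most $\sqrt{8\D}+O(1)$ by Dvo\v r\'ak and Mohar~\cite{DM}. Joseph, Walsh and Boettcher~\cite{JWB} conjectured that the optimum is given by the Apollonian lattices, whose critical temperature is of order $\log\D$.

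This conjecture was disproved in the recent preprint~\cite{Sh}. It uses lattices, attributed there to Wierman, in which two vertices have many common neighbours. It also considers the effect of correlations along the chain of these neighbours, and announces a sharp asymptotic bound. We have seen only an excerpt of~\cite{Sh}. We therefore claim no priority for the disproof, for the use of such chains, or for the leading asymptotics of $T(\D)$, and we use no result from that preprint.

We address two finer questions. The first is to find $T(\D)$ with an {\em additive\/} error that tends to zero. The second is whether the growth in $\sqrt\D$ survives when common neighbours, or all short cycles, are forbidden.

\subsection{Statement of the results}

Our main result answers the first question.

\begin{thmA}
As $\D\to\infty$,
\[
T(\D)=\sqrt{\ee\D}+1+O\Big(\frac{\log^5\D}{\sqrt\D}\Big).
\]
\end{thmA}

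The two terms have the following origin. Suppose that two adjacent vertices have $\D/2$ common neighbours, which form an Ising chain with coupling $J$. The effective coupling between the two vertices is then close to $\beta+\frac12\D\beta^2\ee^{2J}$. The same construction can be used to produce the coupling $J$, and so on. The resulting iteration diverges exactly when $\D\beta^2>\ee^{-1-2\beta}$, and this threshold is $1/\beta=\sqrt{\ee\D}+1+o(1)$. The work lies in showing that no planar graph does better. We do so for all finite planar graphs, in the form of a bound on boundary correlations (Theorem~\ref{thm:finite}).

As for the second question, excluding short cycles costs exactly a factor $\sqrt\ee$, however large the girth.

\begin{thmB}
For every $g\ge5$, we have $T_g(\D)=(1+o(1))\sqrt\D$ as $\D\to\infty$. The upper bound holds for all lattices in which any two vertices have $o(\D)$ common neighbours.
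\end{thmB}

Both upper bounds start from an estimate of Lis~\cite{Lis}: the Kac-Ward transition matrix is a contraction when a certain angle is less than $\pi/2$ at each vertex. For Theorem~B, we apply it directly. For Theorem~A, we apply it only inside an innermost family of common neighbours. We then replace this family by one edge and repeat. The precision comes from the fact that couplings add up along such a family, whereas the angle of one edge is a concave function of its coupling.

\subsection{Organisation of the article}

Section~\ref{sec:tools} collects known correlation inequalities and the estimate of Lis. Section~\ref{sec:boundary} turns this estimate into bounds on boundary correlations and on critical temperatures, and gives the upper bound of Theorem~B (Corollary~\ref{cor:B}). Section~\ref{sec:upper} proves the upper bound of Theorem~A (Corollary~\ref{cor:A}). The lattices giving both lower bounds are built in Section~\ref{sec:lower}.

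\section{The inequalities and the operator involved}
\label{sec:tools}

This section fixes the notation and puts three known tools in the form that we need. Finite graphs may have parallel edges unless they are called simple. They carry couplings $J_e\ge0$, which include the inverse temperature, and $\av{\cdot}_W$ is the Ising expectation on $W$ with free boundary conditions and no field. The letter $C$ stands for constants that do not depend on $\D$.

\subsection{Effective couplings}

Attach to a finite graph $W$ some further vertices, called {\em terminals}. For a terminal $x$, set
\[
X_x=\sum_{y\in W}J_{xy}\sigma_y,\qquad \|J_x\|^2=\sum_{y\in W}J_{xy}^2,
\]
where $J_{xy}$ is the total coupling between $x$ and $y$. Summing over the spins of $W$ produces the interaction $F=\log\av{\exp\sum_x\sigma_xX_x}_W$ between the terminals. It is even, so for at most four terminals,
\[
F=\mathrm{const}+\sum_{\{x,y\}}K_{xy}\sigma_x\sigma_y+K_4\prod_x\sigma_x,
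\]
where $K_4=0$ if there are fewer than four. We call $K_{xy}$ the {\em effective coupling}.

The FKG inequality and the inequality of Ding, Song and Sun~\cite{DSS} state that, in a ferromagnetic Ising model with arbitrary real external fields, the covariance of $\sigma_y$ and $\sigma_z$ lies between $0$ and the value of $\av{\sigma_y\sigma_z}$ without fields.

\begin{lemma}
\label{lem:eff}
For any two terminals $x,y$, we have $|K_4|\le K_{xy}\le\av{X_xX_y}_W$.
\end{lemma}
\begin{proof}
Fix the other terminal spins and let $\sigma_x,\sigma_y$ vary in $[-1,1]$. The average of $\partial_{\sigma_x}\partial_{\sigma_y}F$ over this square is $K_{xy}\pm K_4$, and both signs occur. This derivative is the covariance of $X_x$ and $X_y$ in an external field, so it lies in $[0,\av{X_xX_y}_W]$.
\end{proof}

\subsection{Splitting an interaction}

Consider a measure proportional to $\exp\sum_AK_A\sigma_A$, where $\sigma_A=\prod_{x\in A}\sigma_x$ and all $K_A\ge0$. By the Griffiths inequalities~\cite[Chapter 3]{FV}, every correlation $\av{\sigma_B}$ is non-decreasing in every $K_A$. We shall use the following consequence.

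\begin{lemma}
\label{lem:split}
Replacing a term $K\sigma_{A_1}\cdots\sigma_{A_p}$ by $\sum_iK_i\sigma_{A_i}$, where $K_i\ge0$ and $\prod_i\tanh K_i\ge\tanh K$, does not decrease any correlation.
\end{lemma}
\begin{proof}
Introduce new spins $\tau_1,\dots,\tau_{p-1}$ and set $\tau_0=\tau_p=1$. After summation over these spins, the interaction $\sum_iK_i\tau_{i-1}\tau_i\sigma_{A_i}$ becomes $K'\sigma_{A_1}\cdots\sigma_{A_p}$ with $\tanh K'=\prod_i\tanh K_i$, so $K'\ge K$. Now apply an infinite positive field to each $\tau_i$.
\end{proof}

\subsection{The Kac-Ward operator}

Given a finite plane graph and complex numbers $x_e$, let $Z(x)$ be the sum of $\prod_{e\in\gamma}x_e$ over all edge sets $\gamma$ having even degree at each vertex. The Kac-Ward formula~\cite{KW,DZMSS,Cim} reads $Z(x)^2=\det(I-\Lambda)$. Here $\Lambda$ is indexed by oriented edges. Its entry at $(e,e')$ is $x_e\exp(\frac i2\angle(e,e'))$ if $e'$ follows $e$ without backtracking, and $0$ otherwise, where $\angle(e,e')$ is the rotation of the tangent between the two midpoints.

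\begin{definition}
A {\em weight system\/} assigns a number $w(e,v)\ge0$ to each edge $e$ and each endpoint $v$ of $e$. The {\em angle\/} at $v$ is
\[
\theta(v)=\sum_{e\ni v}\arctan w(e,v).
\]
The system is {\em admissible\/} if $w(e,u)w(e,v)\ge\tanh^2J_e$ for every edge $e=uv$.
\end{definition}

The next lemma is due to Lis~\cite{Lis}. We recall its proof.

\begin{lemma}
\label{lem:Lis}
If $|x_e|^2\le w(e,u)w(e,v)$ for every edge $e=uv$, and all angles are less than $\pi/2$, then $Z(x)\ne0$.
\end{lemma}
\begin{proof}
Write $x_e=y(e,u)y(e,v)$ with $|y|^2\le w$. In $\det(I-\Lambda)$, we may replace the factor $x_e$ of a transition $(e,e')$ through $v$ by $y(e,v)y(e',v)$. After reversing the edges that index the rows, this matrix has one diagonal block for each vertex. Let $w_1,\dots,w_d$ be the weights at $v$ in cyclic order. Up to diagonal factors of norm at most $1$, the block at $v$ is the real antisymmetric matrix $(\operatorname{sign}(k-j)\sqrt{w_jw_k})_{j,k}$. Its characteristic polynomial is $\frac12\prod_j(\lambda+w_j)+\frac12\prod_j(\lambda-w_j)$. A root $\lambda=it$ with $t>0$ thus satisfies $\sum_j\arctan(w_j/t)\in\frac\pi2+\pi\Z$, which forces $t<1$. Every block has norm less than $1$, so $\det(I-\Lambda)\ne0$.
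\end{proof}

\section{Boundary correlations}
\label{sec:boundary}

We first show that small angles force small boundary correlations, and then that small boundary correlations rule out magnetization. (For related uses of Lemma~\ref{lem:Lis}, see~\cite{Lis2}.) The last subsection constructs weights on graphs with few common neighbours.

\subsection{From angles to boundary correlations}

In this subsection, $u$ and $v$ are terminals attached to $W$ in such a way that the whole graph remains planar when an edge $uv$ is added. Let $d$ be the distance in $W$ between the neighbours of $u$ and those of $v$.

\begin{proposition}
\label{prop:two}
Consider a weight system on the whole graph that is admissible on $W$, and such that the product of the two weights of each edge $e$ at a terminal is at least $J_e^2$. Suppose that $\theta\le\frac\pi2-\eta$ on $W$, where $\eta>0$. If $w(u)$ and $w(v)$ are the sums of the weights at $u$ and at $v$, then
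\[
\av{X_uX_v}_W\le(1+\eta/2)^{-d}\sqrt{w(u)w(v)}.
\]
\end{proposition}
\begin{proof}
We may assume that $w(u)w(v)>0$. Let $R=1+\eta/2$ and $|z|\le R$. Put $x_e=z\tanh J_e$ on the edges of $W$, and multiply all weights at the vertices of $W$ by $R$. Their angles are now at most $R(\frac\pi2-\eta)<\frac\pi2$. Hence the sum $Z_W(z)$ over even subgraphs of $W$ does not vanish. The high temperature expansion of $\av{X_uX_v}_W$ therefore defines a holomorphic function $f(z)$ on this disc, with $f(1)=\av{X_uX_v}_W$ and $f(z)=O(z^d)$.

For small $t>0$, put $x_e=tJ_e$ on the edges at the terminals, and multiply their weights at the terminals by $t^2$. Add an edge $uv$ with $x_{uv}=y/t^2$, and give it the weights $q/(t^2w(u))$ and $q/(t^2w(v))$, where $0<q<1$. The angle at $u$ is at most
\[
t^2w(u)+\tfrac\pi2-\arctan(t^2w(u)/q),
\]
which is less than $\pi/2$ for small $t$. The same holds at $v$. By Lemma~\ref{lem:Lis},
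\[
Z=Z_W(z)\big(1+yf(z)+O(t^2)\big)
\]
does not vanish for complex $y$ with $|y|^2w(u)w(v)\le q^2$. This expression is affine in $y$. Letting $t\to0$ and then $q\to1$ gives $|f(z)|^2\le w(u)w(v)$. The Schwarz lemma concludes the proof.
\end{proof}

\begin{corollary}
\label{cor:crude}
If $W$ alone has an admissible weight system with $\theta\le\frac\pi2-\eta$, then
\[
\av{X_uX_v}_W\le\frac4\eta\,(1+\eta/4)^{-d}\,\|J_u\|\,\|J_v\|.
\]
\end{corollary}
\begin{proof}
Give the edge from a terminal $x$ to $y\in W$ the weight $\eta/4$ at $y$ and $4J_{xy}^2/\eta$ at $x$. Then apply Proposition~\ref{prop:two} with $\eta/2$.
\end{proof}

\subsection{From boundary correlations to the critical point}

Two sets $A,B$ of vertices of a finite plane graph are {\em separated\/} if, inside the outer face and without crossings, one can join a new vertex to all of $A$, a second new vertex to all of $B$, and the two new vertices to each other.

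\begin{proposition}
\label{prop:crit}
Let $G$ be a lattice with all couplings equal to $\beta$. Suppose that there is a constant $C$ such that
\begin{equation}
\label{eq:l2}
\sum_{x\in A}\sum_{y\in B}\av{\sigma_x\sigma_y}_H\le C\sqrt{|A||B|}
\end{equation}
for every finite subgraph $H$ and all separated sets $A,B$ in $H$. Then $\beta\le\beta_c(G)$.
\end{proposition}
\begin{proof}
Assume that $\beta>\beta_c(G)$, and define $\beta^*$ by $\ee^{-2\beta^*}=\tanh\beta$. The critical points of $G$ and of its dual $G^*$ are dual to each other~\cite[Theorem 1.1 and Corollary 3.3]{CD}. Hence $\beta^*<\beta_c(G^*)$, and correlations on $G^*$ at $\beta^*$ decay exponentially (\cite{ABF}; see~\cite[Section 4]{CD} for the biperiodic setting).

Lift a shortest non-contractible cycle of the quotient of $G$ to a periodic simple path $P$. Call one side of $P$ the upper side. Take the union of the closed faces above $P$ that meet the disc of radius $R$ about the origin, fill in its holes, and let $H_R$ be the subgraph contained in this set. The bounded faces of $H_R$ are faces of $G$. Each edge $e$ on its outer face borders one bounded face $f(e)$, and lies either on $P$ or outside the disc.

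Fix $x\ne y$ on $P$ and take $R$ large. An arc from $x$ to $y$ below $P$ splits the outer face in two. Regard the two parts as terminals of the dual graph, with effective coupling $K$. By Kramers-Wannier duality, $\av{\sigma_x\sigma_y}_{H_R}=\ee^{-2K}$. Lemma~\ref{lem:eff} and the Griffiths inequalities give
\[
K\le(\beta^*)^2\sum_{e,e'}\av{\sigma_{f(e)}\sigma_{f(e')}}_{G^*},
\]
where $e$ runs over the edges of $P$ between $x$ and $y$, and $e'$ over the other edges of the outer face. By exponential decay and the periodicity of $P$, the terms with $e'\in P$ have a sum bounded independently of $x,y,R$. The sum of the other terms tends to $0$ as $R\to\infty$. Thus $\liminf_R\av{\sigma_x\sigma_y}_{H_R}\ge c_0>0$, with $c_0$ independent of $x$ and $y$.

Two disjoint segments of $P$ with $k$ vertices each are separated in $H_R$. So~\eqref{eq:l2} gives $c_0k^2\le Ck$ for all $k$, a contradiction.
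\end{proof}

\subsection{Graphs with few common neighbours}

The next lemma is a variant of the edge decompositions used in~\cite{DM}. The auxiliary graph in its proof is the fraternal augmentation of Ne\v set\v ril and Ossona de Mendez~\cite{NO}.

\begin{lemma}
\label{lem:orient}
Let $H$ be a finite simple planar graph in which any two vertices have at most $M$ common neighbours. Let $B$ be an ordered set of at most four pairwise non-adjacent vertices. Then one can orient the edges, and declare some of them {\em principal}, so that:
\begin{enumerate}
\item every vertex is the tail of at most $9$ edges, and the vertices of $B$ of none;
\item every vertex is the tail of at most one principal edge, and if it has neighbours in $B$, then its edge to the first of them is principal;
\item every vertex is the head of at most $CM$ non-principal edges, with $C$ absolute.
\end{enumerate}
\end{lemma}
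\begin{proof}
Orient $H\setminus B$ with out-degrees at most $5$, and orient the other edges towards $B$. Let $H'$ be the simple graph in which two vertices are adjacent if they are out-neighbours of a common vertex.

We claim that a set $S$ of vertices spans at most $432|S|$ edges of $H'$. Choose a uniformly random subset $S'$ of $S$. Let each vertex outside $S'$ with at least two out-neighbours select a pair of them at random; there are at most $36$ such pairs. The selected pairs contained in $S'$ form a minor of $H$, so at most $3|S'|$ distinct pairs arise. Each edge of $H'$ inside $S$ arises with probability at least $1/(8\cdot36)$. This proves the claim.

Hence $H'$ has an orientation with out-degrees at most $864$. Redirect each edge meeting $B$ towards its first endpoint in $B$. The out-degrees are now at most $868$. The out-neighbours of a vertex $h$ in $H$ span a tournament in $H'$, which has at most one sink. Declare the edge from $h$ to this sink, if it exists, to be principal. Then (1) and (2) hold. If $h\to p$ is not principal, then $h$ is a common neighbour of $p$ and of an out-neighbour of $p$ in $H'$. This gives (3).
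\end{proof}

\begin{corollary}
\label{cor:B}
For every $c\in(0,1)$ there is $\tau>0$ with the following property. If a lattice $G$ has maximum degree at most $\D$, and any two of its vertices have at most $\tau\D$ common neighbours, then $\beta_c(G)\ge\sqrt{c/\D}$.
\end{corollary}
\begin{proof}
Let $\beta=\sqrt{c/\D}$, and choose $b>0$ so small that $3\eta:=\arctan(b/c)-b>0$. Apply Lemma~\ref{lem:orient} to a finite subgraph, with $B=\emptyset$. Give principal edges the weights $b/\D$ at the head and $c/b$ at the tail. Give the other edges the weights $9\beta^2/\eta$ at the head and $\eta/9$ at the tail. Every angle is at most
\[
b+\arctan(c/b)+\eta+9C\tau/\eta,
\]
which is at most $\frac\pi2-\eta$ for small $\tau$. Now use Corollary~\ref{cor:crude} and Proposition~\ref{prop:crit}.
\end{proof}

In a graph of girth at least $5$, two vertices have at most one common neighbour. The upper bound of Theorem~B follows.

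\section{The general upper bound}
\label{sec:upper}

After two elementary inequalities, we introduce a class of graphs in which each edge records how much of the degree of its endpoints was spent to produce it. We then show that families of common neighbours can be removed without leaving this class. Throughout the section, $\D$ is large.

\subsection{Constants}

Set
\[
\kappa=\ee^{-1},\qquad r=\frac1{\cosh1}=\frac{2\kappa}{1+\kappa^2}=0.64805\ldots,\qquad \varphi=\frac\pi4-\arctan\kappa-\frac r2=0.10885\ldots,
\]
and $\psi=0.021$, $\chi=0.08$.

\begin{lemma}
\label{lem:num}
For $0<s,s'\le1.1$, the number $\tanh^2\sqrt{ss'}$ is bounded above by each of
\[
\tan(\varphi+rs)\tan(\varphi+rs')\qquad\text{and}\qquad\tan(\psi+rs)\tan(\chi+s').
\]
\end{lemma}
\begin{proof}
The function $\arctan\tanh s$ is concave for $s\ge0$, and $\varphi+rs$ is its tangent at $s=\frac12$. So $\tanh s\le\tan(\varphi+rs)$. Moreover, $\log\tan(\varphi+rs)$ is convex in $\log s$, since its derivative $2rs/\sin(2\varphi+2rs)$ is increasing. The first bound follows.

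For the second one, $\coth^2t\ge t^{-2}+\frac23$ and the Cauchy-Schwarz inequality give
\[
\tan(\psi+rs)\coth^2\sqrt{ss'}\ge(rs+\psi)\Big(\frac1{ss'}+\frac23\Big)\ge\Big(\sqrt{r/s'}+\sqrt{2\psi/3}\Big)^2\ge\frac{0.648}{s'}+\frac{0.19}{\sqrt{s'}}+0.014.
\]
We need the right-hand side to be at least $\cot(\chi+s')$. As $\cot t\le\frac1t-\frac t3$, it suffices to show, with $s'=y^2$, that
\[
f(y)=\Big(\frac{0.648}{y^2}+\frac{0.19}y+0.04+\frac{y^2}3\Big)(0.08+y^2)
=0.6512+\frac{0.05184}{y^2}+\frac{0.0152}y+0.19y+\frac{y^2}{15}+\frac{y^4}3
\]
is at least $1$. This function is convex, with $f'(0.59)<0<f'(0.6)<0.04$ and $f(0.6)>1.0017$. Its minimum therefore exceeds $1.0017-0.0004$.
\end{proof}

We shall also use the following values:
\begin{equation}
\label{eq:values}
\begin{gathered}
0.3525<\arctan\kappa<0.3526,\qquad\arctan\frac\kappa r<0.517,\qquad\arctan\frac\kappa{0.85}<0.409,\\
\arctan\frac\kappa{1.075}+\psi<0.352,\qquad\arctan\frac\kappa{1.15}+2\psi<0.352,\\
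\max_{s\ge0}\,(\arctan s-rs)=\max_{s\ge0}\Big(\arctan\frac sr-s\Big)<0.16.
\end{gathered}
\end{equation}
The first maximum is attained at $s=\sqrt{1/r-1}$. Finally, set
\[
n=\lceil\log^2\D\rceil,\qquad a=\frac{\log^3\D}\D,\qquad N=\lceil\log^4\D\rceil,\qquad\zeta=\frac{\log^5\D}\D,
\]
and define $\beta>0$ and $c$ by
\begin{equation}
\label{eq:beta}
c=\D\beta^2=\kappa(1-2\beta)-\zeta.
\end{equation}
Then $c<\kappa$ and $c\to\kappa$. Moreover,
\begin{equation}
\label{eq:room}
\arctan\kappa-\arctan c\ge\frac{\kappa-c}{1+\kappa^2}\ge r\beta+\frac\zeta2.
\end{equation}

\subsection{Networks and bundles}

\begin{definition}
\label{def:net}
A {\em network\/} is a finite simple plane graph in which the coupling of each edge is a sum of {\em parts}, at most one of each of the following kinds. Each part has {\em loads\/} $s,s'\ge0$ at the two endpoints.
\begin{itemize}
\item A {\em weak\/} part has $s=s'=1/\D$ and coupling $\beta$.
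\item A {\em strong\/} part has $s,s'\ge N/(4\D)$ and coupling at most $\sqrt{(s+a)(s'+a)}$.
\item A {\em faint\/} part has coupling at most $\frac12\sqrt{ss'}$.
\end{itemize}
We require that:
\begin{enumerate}
\item the total load at each vertex is at most $1$;
\item every edge has a weak or a strong part;
\item if $uv$ has a strong part, then at most $N/4$ vertices are joined to both $u$ and $v$ by edges with a weak part.
\end{enumerate}
An edge without a strong part is called {\em plain}.
\end{definition}

A simple plane graph of maximum degree at most $\D$ with couplings $\beta$ is a network. For a strong part, we write $\bar s=s+a$. Note that both $a$ and $1/\D$ are $o(s)$, uniformly over strong parts.

A {\em bundle\/} is a closed disc $D$ bounded by a $4$-cycle $u\,m_0\,v\,m_k$ that contains more than $N$ of the paths of length two from $u$ to $v$, and all but at most one of them. A bundle exists as soon as two vertices have more than $N$ common neighbours. Until the end of subsection~\ref{sub:remove}, we fix a bundle $D$ that is minimal for inclusion.

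List the paths in $D$ in their planar order as $u\,m_l\,v$ with $0\le l\le k$, where $k\ge N$. We call $u,v$ the {\em poles\/} and the $m_l$ the {\em middle\/} vertices. The closed disc $Q_l$ bounded by $u\,m_{l-1}\,v\,m_l$ is a {\em cell}, and the vertices in its interior are {\em inner}. No inner vertex is adjacent to both poles.

\begin{lemma}
\label{lem:cell}
If $3\le l\le k-2$, then any two vertices of $Q_l$ have at most $N+1$ common neighbours in $Q_l$.
\end{lemma}
\begin{proof}
The poles have two common neighbours in $Q_l$. Let $x,y\in Q_l$, where $x$ is not a pole. All edges at $x$ lie in $Q_{l-1}\cup Q_l\cup Q_{l+1}$, whose only vertices on $\partial D$ are the poles. So each path of length two from $x$ to $y$ lies in $D$ and avoids $m_0$, except possibly one that uses the edge $uv$. If there were more than $N+1$ such paths, then those in $D$ would span a bundle strictly contained in $D$.
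\end{proof}

A middle vertex is {\em regular\/} if its edges to both poles are plain. The weak parts of these two edges are then called regular too. Every other part of an edge at a pole is {\em irregular}.

Given $2\le i<j\le k-2$, let $W$ be the graph induced on the vertices in the interior of $Q_{i+1}\cup\dots\cup Q_j$. It is attached to the rest of the network through the four terminals $u,v,m_i,m_j$. For a terminal $x$, let $s_x$ be the total load at $x$ of its edges to $W$. For a pole $p$, let $t_p\le s_p$ be the share of this load that comes from irregular parts.

\subsection{Angles inside a bundle}

The following estimate is the heart of the proof.

\begin{proposition}
\label{prop:key}
There is an absolute constant $\eps\in(0,\frac14)$ such that, for large $\D$,
\[
\av{X_uX_v}_W\le\sqrt{(s_u-\eps t_u)(s_v-\eps t_v)}.
\]
Moreover, $W$ alone has an admissible weight system with $\theta\le\frac\pi2-10^{-3}$, when the parts of an edge are allowed to be drawn as parallel edges.
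\end{proposition}
\begin{proof}
We define weights on all edges that meet $W$, and then delete $m_i$ and $m_j$. This deletion only lowers the remaining angles.

\smallskip\noindent{\em Step 1: orientation.}
Rank the poles above the middle vertices, and these above the inner ones. An edge between different ranks is oriented towards the higher rank. The non-plain edges between inner vertices are oriented with out-degrees at most $5$. In each cell, apply Lemma~\ref{lem:orient} to the plain edges having an inner endpoint, with $B=(u,v,m_{l-1},m_l)$ and $M=N+1$. This agrees with the ranks, and every plain edge from an inner vertex to a pole is principal.

Call an inner vertex {\em shared\/} if it is adjacent to both middle vertices of its cell. Call it {\em exceptional\/} if it is shared and has a plain edge to a pole. If a shared vertex is not exceptional, we no longer count its outgoing edge as principal. By Lemma~\ref{lem:cell}, each inner or middle vertex is still the head of only $O(N)$ non-principal plain edges.

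In each cell, at most one exceptional vertex is adjacent to a given pole. Otherwise, joining that pole and the two middle vertices to a point outside the cell would give a plane drawing of $K_{3,3}$. For a middle vertex $m\in W$ and a pole $p$, let $\nu_p(m)\in\{0,1,2\}$ be the number of exceptional vertices adjacent to both.

\smallskip\noindent{\em Step 2: weights.}
A faint part with loads $s,s'$ gets the weights $s/2$ and $s'/2$.

On an edge between two middle vertices, treat the weak and strong parts as one edge. Set $\bar s=\bar s'=0$ if there is no strong part. The coupling is at most $\sqrt{\bar s\bar s'}+\beta\le\sqrt{(\bar s+\beta)(\bar s'+\beta)}$, and we choose the weights
\[
\tan(\varphi+r(\bar s+\beta))\qquad\text{and}\qquad\tan(\varphi+r(\bar s'+\beta)).
\]

Any other strong part, with loads $s$ at the head and $s'$ at the tail, gets the following weights.
\[
\begin{array}{l|c|c}
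 &\text{at the head}&\text{at the tail}\\\hline
\text{inner head}&\bar s&\bar s'\\
\text{middle head, tail not exceptional}&(1-2\eps)r\bar s&\bar s'/((1-2\eps)r)\\
\text{middle head, exceptional tail}&\tan(\psi+r\bar s)&\tan(\chi+\bar s')\\
\text{head at a pole}&(1-2\eps)\bar s&\bar s'/(1-2\eps)
\end{array}
\]

Any other weak part gets the weights $\rho/\D$ at the head and $c/\rho$ at the tail, with $\rho$ as follows.
\[
\begin{array}{l|c}
\text{edge}&\rho\\\hline
\text{principal, with a middle head}&r\\
\text{principal, with an exceptional tail}&0.85-\eps\\
\text{any other principal edge}&1-\eps\\
\text{plain, from a regular middle vertex $m$ to a pole $p$}&1+0.075\,\nu_p(m)\\
\text{plain, from any other middle vertex $m$ to a pole $p$}&1-\eps+0.075\,\nu_p(m)\\
\text{all remaining edges}&c/\eps
\end{array}
\]
The weak parts in the last line are called {\em minor}. Each has weight $\eps$ at its tail, and a vertex is the tail of a bounded number of them. Each has weight $O(1/\D)$ at its head, which is $o(s)$ if the edge has a strong part of load $s$. Here and below, $\eps$ is fixed before $\D\to\infty$.

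Where tangents appear, Lemma~\ref{lem:num} gives admissibility. In all other cases, and in particular at the poles, the product of the two weights is at least the square of the coupling.

\smallskip\noindent{\em Step 3: the poles.}
An exceptional vertex adjacent to a pole $p$ contributes to $\nu_p(m)$ for at most two vertices $m$. Charge the corresponding terms $0.075/\D$ to its own edge, whose weight at $p$ then becomes at most $(1-\eps)/\D$. Charge each minor part at $p$ to the strong part of the same edge. After this, the weight of a regular part equals its load, and the weight of an irregular part is at most $1-\eps$ times its load. Hence $w(p)\le s_p-\eps t_p$.

\smallskip\noindent{\em Step 4: inner vertices.}
Let $h$ be inner. We work up to a total error $O(\eps)+o(1)$. Every part then contributes at most its load to $\theta(h)$, with two exceptions. One is the principal edge leaving $h$. The other is a strong part leading to a middle vertex. The latter exceeds its load by at most $\chi$ if $h$ is exceptional, and by at most $0.16$ otherwise. By~\eqref{eq:values}, we get the following bounds on $\theta(h)$.
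\begin{itemize}
\item If $h$ is exceptional: $1+2\chi+\arctan(\kappa/0.85)<1.569$.
\item If $h$ is shared but not exceptional, then no principal edge leaves it: $1+2\cdot0.16$.
\item If $h$ is not shared and has a principal edge to a middle vertex, then it has no strong part leading to a middle vertex: $1+\arctan(\kappa/r)<1.517$.
\item In the remaining case: $1+0.16+\arctan\kappa<1.513$.
\end{itemize}
Since $\pi/2>1.5707$, we have $\theta(h)\le\frac\pi2-10^{-3}$ for small $\eps$ and large $\D$.

\smallskip\noindent{\em Step 5: middle vertices.}
Let $m\in W$ be a middle vertex. First leave out the weak and strong parts of its two edges to the poles. The rest contributes at most $r$ times its load to $\theta(m)$, plus:
\begin{itemize}
\item $\varphi+r(a+\beta)$ for each of at most two middle neighbours;
\item $\psi+O(a)$ for each exceptional neighbour;
\item $O(N/\D)$ for the non-principal plain edges.
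\end{itemize}
Indeed, on the other edges with a strong part, the factor $1-2\eps$ absorbs both $a$ and the minor part. The total is at most
\begin{equation}
\label{eq:middle}
\tfrac\pi2-2\arctan\kappa+2r\beta+(\nu_u(m)+\nu_v(m))\psi+O(N/\D).
\end{equation}
This is less than $1$. Together with Step 4, it proves the second assertion.

By~\eqref{eq:values}, for large $\D$ and $\nu\in\{0,1,2\}$,
\[
\arctan\frac c{1+0.075\nu}+\nu\psi\le\arctan c.
\]
If $m$ is regular, then~\eqref{eq:middle} and~\eqref{eq:room} therefore give
\[
\theta(m)\le\tfrac\pi2-2(\arctan\kappa-\arctan c)+2r\beta+O(N/\D)\le\tfrac\pi2-\zeta+O(N/\D)<\tfrac\pi2.
\]
Suppose now that the edge from $m$ to a pole $p$ has a strong part, with load $s'$ at $m$. Its weak and strong parts contribute at most $rs'+0.16+O(\eps)+o(1)$. The term $rs'$ is already covered by~\eqref{eq:middle}, where we bounded the total load by $1$. Together with $\nu_p(m)\psi$, the remainder is at most $0.21$, in place of $\arctan c>0.35$. The other pole contributes at most $\arctan c+O(\eps)$ in the same count. So $\theta(m)<\pi/2$ in this case too.

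All angles on $W$ are less than $\pi/2$. Proposition~\ref{prop:two} and Step 3 give the first assertion.
\end{proof}

\subsection{Removing a bundle}
\label{sub:remove}

\begin{proposition}
\label{prop:remove}
If a network contains a bundle, then there is a network on a proper subset of its vertices, with the same outer face, in which all correlations between the remaining spins are at least as large.
\end{proposition}
\begin{proof}
We choose $i$ and $j$, sum over the spins of $W$, and bound the result by a planar interaction.

\smallskip\noindent{\em Step 1: choice of $i$ and $j$.}
Let $\delta>0$ be a small constant, to be chosen in terms of $\eps$. For a pole $p$ and $l<\lfloor k/2\rfloor$, let $S_p(l)$ be $1/\D$ plus the irregular load at $p$ of the edges to
\[
(Q_{l+1}\cup\dots\cup Q_{\lfloor k/2\rfloor})\setminus\{u,v,m_l\}.
\]
This is non-increasing in $l$ and lies in $[1/\D,2]$. So $S_p(l+n)<(1-\delta)S_p(l)$ holds for only $O(\log\D)$ multiples $l$ of $n$. The interval $[n,N/10]$ contains of order $\log^2\D$ multiples of $n$. Choose $i$ among them so that this inequality fails for both poles. Choose $j\in[k-N/10,k-n]$ symmetrically.

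With these choices, the load at $p$ of the edges to vertices of $W$ in the first $n$ cells $Q_{i+1},\dots,Q_{i+n}$ is at most
\begin{equation}
\label{eq:near}
\delta t_p+(n+1)/\D.
\end{equation}
The same holds for the last $n$ cells. Write $m=m_i$ and $m'=m_j$. The graph $W$ contains at least $3N/4$ middle vertices, so $s_u,s_v\ge3N/(4\D)$.

\smallskip\noindent{\em Step 2: effective couplings.}
The coupling of an edge is at most $C$ times the square root of its total load at either endpoint. Thus $\|J_x\|^2\le Cs_x$ for each terminal, and likewise for any subset of its edges. The neighbours of $m$ in $W$ are at distance at least $n$ in $W$ from every vertex outside the first $n$ cells. Split $X_p$ according to whether the neighbour lies in these cells. Lemma~\ref{lem:eff}, Corollary~\ref{cor:crude} and the second assertion of Proposition~\ref{prop:key} then give, with~\eqref{eq:near},
\begin{equation}
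\label{eq:K}
K_{pm}\le C\sqrt{s_m(\delta t_p+n/\D)},\qquad|K_4|\le K_{mm'}\le\D^{-10}\sqrt{s_ms_{m'}},
\end{equation}
and the same bound for $K_{pm'}$ with $s_{m'}$. We have used that a quantity exponentially small in $n$ is smaller than any power of $1/\D$. The first assertion of Proposition~\ref{prop:key} gives
\[
K_{uv}\le\sqrt{(s_u-\eps t_u)(s_v-\eps t_v)}.
\]

\smallskip\noindent{\em Step 3: restoring planarity.}
Add the ferromagnetic term $(|K_4|-K_4)\sigma_u\sigma_v\sigma_m\sigma_{m'}$ to the network, and then sum over the spins of $W$. No correlation decreases, and all the resulting interactions are ferromagnetic. Apply Lemma~\ref{lem:split} to the terms
\[
K_{mm'}(\sigma_m\sigma_u)(\sigma_{m'}\sigma_u)\qquad\text{and}\qquad|K_4|(\sigma_m\sigma_u)(\sigma_{m'}\sigma_u)(\sigma_u\sigma_v).
\]
By~\eqref{eq:K}, we may drop both of them if we add $2\D^{-3}\sqrt{s_m}$, $2\D^{-3}\sqrt{s_{m'}}$ and $\D^{-3}$ to $K_{um}$, $K_{um'}$ and $K_{uv}$, respectively. The first bound in~\eqref{eq:K} remains valid with a larger $C$. What is left of $W$ is a coupling on each side of the cycle $u\,m\,v\,m'$ and one on $uv$. If the edge $uv$ is not yet present, we draw it in the emptied disc. The graph is simple and plane, and its outer face has not changed.

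\smallskip\noindent{\em Step 4: loads.}
Deleting $W$ frees the load $s_x$ at each terminal $x$. Give the new coupling on $pm$ the loads $\lambda_p=(\eps t_p+a)/4$ at $p$ and $s_m/2$ at $m$, and similarly for $m'$. If $\delta$ is small enough and $\D$ is large, then these four couplings are faint by~\eqref{eq:K}. They can be merged with existing faint parts by adding the loads, thanks to the Cauchy-Schwarz inequality.

The load left at a pole is $\tilde s_p=s_p-2\lambda_p\ge N/(4\D)$. We assign it to the new coupling on $uv$. Since $s_p-\eps t_p+\D^{-3}\le\tilde s_p+a-\eps t_p/2$, this coupling is at most
\[
\sqrt{(\tilde s_u+a-\eps t_u/2)(\tilde s_v+a-\eps t_v/2)}.
\]
If $uv$ had no strong part, this is a valid strong part. If it had one, then there are at most $N/4$ regular middle vertices by Definition~\ref{def:net}(3). So $t_u,t_v\ge N/(2\D)\ge2a/\eps$, and the new coupling is at most $\sqrt{\tilde s_u\tilde s_v}$. By the Cauchy-Schwarz inequality, it can be merged with the old strong part by adding the loads.

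Finally, $u$ and $v$ have at most $N/5+3\le N/4$ common neighbours left, and no weak part has been created. So Definition~\ref{def:net}(3) still holds.
\end{proof}

\subsection{Conclusion of the proof}

\begin{theorem}
\label{thm:finite}
Let $\D$ be large, and let $\beta$ be given by~\eqref{eq:beta}. Then~\eqref{eq:l2} holds, with an absolute constant, for every finite simple plane graph $H$ of maximum degree at most $\D$ with couplings $\beta$, and all separated sets $A,B$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:remove} until no bundle is left. The sets $A$ and $B$ survive and remain separated, and correlations have not decreased. Any two vertices now have at most $N$ common neighbours. Treat every vertex as an inner vertex that is not shared, and define weights as in the proof of Proposition~\ref{prop:key}, using Lemma~\ref{lem:orient} with no distinguished vertices. Every angle is at most $1+\arctan\kappa+O(\eps)+o(1)\le\frac\pi2-10^{-3}$. Corollary~\ref{cor:crude} gives~\eqref{eq:l2}.
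\end{proof}

\begin{corollary}
\label{cor:A}
$T(\D)\le\sqrt{\ee\D}+1+O(\D^{-1/2}\log^5\D)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:finite} and Proposition~\ref{prop:crit}, we have $T(\D)\le T:=1/\beta$. Equation~\eqref{eq:beta} can be written $(T-1)^2=\ee\D+1+\ee\zeta T^2$, and $\zeta T^2=O(\log^5\D)$.
\end{proof}

\section{Lattices with high critical temperature}
\label{sec:lower}

Both constructions replace each edge of $\Z^2$ by a finite plane graph with two terminals. If its effective coupling exceeds $\beta_c(\Z^2)=\frac12\log(1+\sqrt2)<\frac12$, then the resulting lattice has long range order. An edge between the terminals, when present, is counted in the effective coupling. We begin with the one computation that is needed.

\subsection{The Ising chain in a weak field}

Let $L_p(J,h)=\log\av{\exp(h\sum_{l=1}^p\sigma_l)}$, where the expectation is for a path of $p$ spins with real coupling $J$.

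\begin{lemma}
\label{lem:chain}
For $|J|\le2$ and small $h$, we have $L_p(J,h)=\frac p2h^2\ee^{2J}+R$, where $|R|+|\partial_JR|\le C(h^2+ph^4)$.
\end{lemma}
\begin{proof}
The symmetric transfer matrix has eigenvalues $\lambda_\pm=\ee^J\cosh h\pm(\ee^{2J}\sinh^2h+\ee^{-2J})^{1/2}$. Let $q$ be the squared component of the normalized boundary vector along the second eigenvector. It is analytic in $(J,h)$ and is $O(h^2)$. We have
\[
L_p=(p-1)\log\frac{\lambda_+}{2\cosh J}+\log\cosh h+\log\big(1-q+q(\lambda_-/\lambda_+)^{p-1}\big).
\]
The first logarithm is analytic and equals $\frac12h^2\ee^{2J}+O(h^4)$, while $|\lambda_-/\lambda_+|$ stays bounded away from $1$.
\end{proof}

\subsection{Nested chains}

Nested copies of $K_{2,k}$ were used in~\cite{DM} for the spectral radius, and chains of common neighbours appear in~\cite{Sh}. Here we keep track of the error terms.

\begin{proposition}
$T(\D)\ge\sqrt{\ee\D}+1-O(\D^{-1/2})$.
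\end{proposition}
\begin{proof}
Let $k=\lfloor\D/2\rfloor-2$, and let $G_0$ be a single edge. The graph $G_{l+1}$ consists of two adjacent terminals and $k$ common neighbours, with a copy of $G_l$ between any two consecutive ones. It is simple and planar. Its terminals have degree $k+1$, and its other vertices have degree at most $2k+4\le\D$. The common neighbours feel the field $\pm2\beta$ if the terminal spins agree, and no field otherwise. So the effective couplings satisfy
\[
J_0=\beta,\qquad J_{l+1}=\beta+\tfrac12L_k(J_l,2\beta).
\]
Choose $\beta$ so that $\mu:=2k\beta^2\ee^{1+2\beta}$ equals $1+C_1/\D$, with $C_1$ a large constant. As long as $\beta\le J_l\le2$, Lemma~\ref{lem:chain} and the inequality $\ee^{x-1}\ge x$ give
\[
J_{l+1}\ge\beta+\frac\mu2\,\ee^{2(J_l-\beta)-1}-\frac C\D\ge J_l+\frac{\mu-1}{2\ee}-\frac C\D\ge J_l+\frac1\D.
\]
Hence $J_l\ge2$ for some $l$. Perform one more step with $\lfloor k/2\rfloor$ common neighbours in place of $k$, and substitute the result for each edge of $\Z^2$. This gives a lattice of maximum degree at most $\D$. By the Griffiths inequalities, the effective coupling is at least $\frac12L_{\lfloor k/2\rfloor}(2,2\beta)=\ee^3/4+o(1)$. So $T(\D)\ge1/\beta$, and
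\[
1/\beta=\sqrt{\ee\D}\;\ee^\beta\,(1+O(1/\D))=\sqrt{\ee\D}+1+O(\D^{-1/2}).\qedhere
\]
\end{proof}

Together with Corollary~\ref{cor:A}, this proves Theorem~A.

\subsection{Nested zigzags}

\begin{proposition}
Let $c>1$. For large $\D$ and every $g\ge5$, we have $T_g(\D)\ge\sqrt{\D/c}$.
\end{proposition}
\begin{proof}
Let $\beta=\sqrt{c/\D}$ and $k=\lfloor(\D-1)/2\rfloor$, and let $G_0$ be a path of length $g$. To build $G_{l+1}$, place vertices $x_1,y_1,\dots,x_k,y_k$ on a line and join consecutive ones by copies of $G_l$. Join a terminal above the line to all the $x_i$, and a terminal below it to all the $y_i$. All degrees are at most $2k+1\le\D$. A path between the terminals must cross a copy of $G_l$, and so must a cycle that is not contained in one copy. By induction, both have length at least $g$.

Changing the sign of the spins $\sigma_{y_i}$ turns a staggered field into a constant one and reverses the coupling. So the effective couplings satisfy $J_0>0$ and
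\[
J_{l+1}=\tfrac12\big(L_{2k}(J_l,\beta)-L_{2k}(-J_l,\beta)\big)=k\beta^2\sinh(2J_l)+O(J_l/\D)
\]
as long as $J_l\le2$, by Lemma~\ref{lem:chain}. For large $\D$, this is at least $\frac{1+c}2J_l$. Hence $J_l\ge2$ for some $l$. One more step, with $\lfloor k/2\rfloor$ in place of $k$, gives an effective coupling of at least $\frac c4\sinh4+o(1)$. Substituting this graph for each edge of $\Z^2$ gives a lattice with long range order, maximum degree at most $\D$ and girth at least $g$.
\end{proof}

Together with Corollary~\ref{cor:B}, this proves Theorem~B.

\medskip

We end with two questions that these arguments do not settle. First, the nested chains have quadrilateral faces, which cannot all be triangulated without creating parallel edges or raising the degrees substantially. We do not know the leading constant for triangulations. Second, Theorem~B suggests asking whether, for fixed $\D$, the number $\tanh(1/T_g(\D))$ tends as $g\to\infty$ to $(\D-1)^{-1/2}$, the Kesten-Stigum threshold of the $\D$-regular tree.

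\end{document}
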